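# Provable Equivalence of Automata on All Linear Orderings Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The automata of Bruyère and Carton read words indexed by arbitrary linear orderings. Their equivalence is known to be decidable on countable orderings, by methods that do not apply to all orderings. We give a polynomial-space algorithm for inclusion over *all* linear orderings. Its positive answers are theorems of ZFC. Its negative answers are correct if $2^{\aleph_0}=2^\lambda=\lambda^+$ for some regular $\lambda>\aleph_\omega$, and are then witnessed by words with a finite notation. Consequently, if ZFC is consistent, the set of equivalences that it proves is PSPACE-complete. Under the above hypothesis, equivalence itself is PSPACE-complete, and every rational language is determined by its constructible words. We also show that a recent characterization of this kind for scattered orderings is incorrect as stated, and we repair it.

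## 1 Introduction

Automata on linear orderings [4, 2] put automata on finite, infinite and transfinite words in a single framework. A run labels the cuts of a word with states, and limit transitions constrain the cuts that lack a neighbor. The ordering may be dense, and it may have any cardinality.

The basic question about two such automata is whether they accept the same words. In this work, we give a polynomial-space algorithm for this question, with no restriction on the orderings. Its analysis involves the following hypothesis of cardinal arithmetic:

$$(\star)\qquad 2^{\aleph_0}=2^{\lambda}=\lambda^+\ \text{ for some regular cardinal }\lambda>\aleph_\omega .$$

When the algorithm reports an inclusion, ZFC proves that inclusion. When it reports a failure, $(\star)$ yields a counterexample. Since $(\star)$ can always be forced, the algorithm decides exactly which inclusions are provable in ZFC. This problem is therefore PSPACE-complete, like its counterpart on finite words. We do not claim that ZFC alone proves the negative answers.

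Our counterexamples generalize the ultimately periodic words, which determine $\omega$-regular languages [7]. Braipson and Clara [3] proposed such a generalization for scattered orderings, and asked about arbitrary orderings and about decidability. Their operators are concatenation and the powers $\pm\omega$ and $\pm\omega_1$. These turn out to be insufficient even for ordinals (Example 2). We add an ordinal product and a shuffle, and show that under $(\star)$ the resulting words determine all rational languages.

In outline, we bound from above the ways in which an automaton can read a word, and we derive such bounds by finitely many rules. The main difficulty is to construct a dense word that is at least as hard to read as every other dense word with the same local structure. We obtain it from a tree whose limit nodes are colored by a guessing principle.

Earlier decision procedures for inclusion concern countable scattered orderings [5] and countable orderings [1]. They go through monadic second-order logic, which is undecidable over all linear orderings [17, 10]. Complementation is not available either, even on scattered orderings (see [3]). Emptiness is decidable [8, 9], and so is the universal fragment of monadic logic [6]. Our result extends the latter to two blocks of set quantifiers, for provable sentences or under $(\star)$. The project of finding the monadic sentences that hold in every model of ZFC was suggested by Shelah, for $\omega_2$, in the introduction of [17].

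Several of our tools are borrowed. Condensation arguments go back to Läuchli and Leonard [13] and Shelah [17]. The guessing principle combines Shelah's partial squares [18] with his proof of diamond [19]. Bounding the nesting of limits to obtain polynomial space was used by Rabinovich [15] for emptiness. Our bound relies on a theorem of Jecker [12].

Section 2 fixes the notation, and Section 3 defines constructible words. Section 4 introduces the rules. Section 5 shows that short derivations suffice and proves the main theorem.

## 2 Preliminary Notions

### 2.1 Orderings and Cuts

A *word* is a map from a linear ordering $J$ to a finite alphabet. A *cut* splits $J$ into an initial and a final segment, either of which may be empty. The cuts form a complete ordering. We write $\prod_{y\in Y}w_y$ for concatenation along an ordering $Y$. Suppose that $Y$ is complete, dense and without endpoints, and that the nonempty $w_y$ are dense. Then every non-extremal cut of the product is a cut of exactly one $w_y$. The first cut of $w_y$ has no predecessor in the product, and its last cut has no successor.

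Let $y$ be the supremum of the smaller elements of a complete ordering. A *club below $y$* is a closed cofinal subset of $(-\infty,y)$. A set is *stationary below $y$* if $(-\infty,y)$ has uncountable cofinality and the set meets every club below $y$. In the uncountable case, finite intersections of clubs are clubs, so a finite coloring uses only stationary colors on some club. If $\operatorname{cf}\alpha=\omega_i$ and $j<i$, the ordinals of cofinality $\omega_j$ are stationary below $\alpha$. We put $\omega_0=\omega$, and limit ordinals are nonzero. Every notion and statement has a *mirror*, obtained by reversing the order.

**Theorem 1** (Shelah [17, Theorems 1.1 and 1.3]). *Color the pairs $x<y$ of an infinite linear ordering by elements $\sigma(x,y)$ of a finite semigroup, with $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$. Call a set homogeneous if $\sigma$ is constant on its pairs. If the ordering has no greatest element, it has a cofinal homogeneous subset. If it is dense, some homogeneous set is dense in some open interval.*

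The value of an infinite homogeneous set is idempotent.

### 2.2 Automata on Linear Orderings

An automaton has a finite set $Q$ of states, initial and final states, and explicitly listed transitions of the forms $p\xrightarrow{a}q$, $P\to q$ and $p\to P$, where $\emptyset\ne P\subseteq Q$. A *path* on a word labels its cuts with states, subject to three conditions:

- The cuts around a letter $a$ carry a transition $p\xrightarrow{a}q$.
- If a cut other than the first has no predecessor and carries $q$, then $P\to q$, where $P$ is the set of states occurring cofinally below it.
- The mirror condition holds with transitions $p\to P$.

The *profile* of a path is $(p,R,q)$, where $p$ and $q$ are its first and last states and $R$ is the set of states that it visits. The language $L(\mathcal A)$ consists of the words having a path from an initial to a final state.

**Example 2.** Let $\mathcal A$ have an initial state $n$, a final state $f$, loops on $n$ reading $a$ and $b$, and transitions $\{n\}\to n$ and $\{n\}\to f$. It accepts the words whose length is a limit ordinal.

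Let $\mathcal B_a$ have initial states $m,n$ and a final state $f$. It reads $a$ from $m$, and $a$ or $b$ from $n$, moving to either $m$ or $n$. Its limit transitions lead from $\{n\}$ to $m$ or $n$, and from $\{m\}$ and $\{m,n\}$ to $m$ or $f$. It accepts the words of $L(\mathcal A)$ that carry $a$ on a closed cofinal set of positions. Define $\mathcal B_b$ likewise, and let $\mathcal B$ be their disjoint union.

A word of $L(\mathcal A)$ that is constructible in the sense of [3] ends with $v^\omega$ or $v^{\omega_1}$, where $v$ is nonempty and well-ordered. The first positions of the copies of $v$ form a closed cofinal set carrying a single letter. So $\mathcal A$ and $\mathcal B$ agree on these words. However, $\mathcal B$ rejects any word of length $\omega_1$ in which both letters are stationary. The main theorem of [3] therefore fails as stated. The gap is in Case 2 of the proof in [3, Section 5.2]: the chosen sequence of cuts need not be continuous, so the factorization can omit factors at limit indices.

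## 3 Constructible Words

### 3.1 Ordinal Products

**Definition 3.** For $n\ge0$, let $\langle v;u_1,\dots,u_n\rangle=\prod_{\alpha<\omega_n}z_\alpha$, where $z_\alpha=v$ if $\alpha$ is not a limit, and $z_\alpha=u_i$ if $\alpha$ is a limit of cofinality $\omega_{i-1}$.

For instance, $\langle v;\rangle=v^\omega$, and $\langle a;a,b\rangle$ separates the automata of Example 2.

### 3.2 A Coloring of a Tree

In the rest of Section 3 we assume $(\star)$ and put $\kappa=\lambda^+$. For $h:\omega\times\kappa\times\kappa\to\kappa$, let $h|\gamma$ be its restriction to $\omega\times\gamma\times\gamma$. An ordinal $\gamma>0$ is *closed under $h$* if $h|\gamma$ takes its values in $\gamma$. The next proof adapts [18, §4] and [19].

**Proposition 4.** *Let $\theta<\aleph_\omega$ be regular and uncountable. There are sets $C_\gamma\subseteq\gamma$ and functions $g_\gamma$, for $\gamma<\kappa$, with the following property. For every $h$ there is a continuous increasing sequence $(\gamma_\alpha)_{\alpha\le\theta}$ of ordinals closed under $h$ such that $C_{\gamma_\alpha}=\{\gamma_\beta:\beta<\alpha\}$ and $g_{\gamma_\alpha}=h|\gamma_\alpha$ for all $\alpha\le\theta$.*

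*Proof.* Fix surjections $\lambda\to\gamma$ for $0<\gamma<\kappa$. Let $A^\rho_\gamma$ be the image of $\rho<\lambda$, and let $A^\rho_0=\emptyset$. Since $\lambda$ is regular, for each $\delta<\kappa$ there is a club of $\rho<\lambda$ such that:

1. $A^\rho_\gamma=A^\rho_\delta\cap\gamma$ for all $\gamma\in A^\rho_\delta$;
2. for each $\rho'<\rho$, the closure of $A^{\rho'}_\delta$ in $\delta$ is contained in $A^\rho_\delta$.

If moreover $\operatorname{cf}\rho=\theta^+$, then $A^\rho_\delta$ contains every supremum below $\delta$ of at most $\theta$ of its elements.

As $\kappa^\lambda=\kappa$, we can list as $(Y_\beta)_{\beta<\kappa}$ all families $(Y^{\rho,\xi})_{\rho,\xi<\lambda}$ of partial functions $\omega\times\kappa\times\kappa\to\kappa$ of size at most $\lambda$. For each $\rho$, we define candidates by recursion on $\xi<\lambda$. If candidate $(\rho,\xi)$ fails, we choose a function $h^{\rho,\xi}$ on which it fails. Put
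$$V^{\rho,\xi}=\{\beta: Y_\beta^{\rho,\eta}\subseteq h^{\rho,\eta}\text{ for all }\eta<\xi\},\qquad G_\gamma=\bigcup\{Y_\beta^{\rho,\xi}:\beta\in A^\rho_\gamma\cap V^{\rho,\xi}\}.$$
Call $\gamma>0$ *good* if the restriction of the relation $G_\gamma$ to $\omega\times\gamma\times\gamma$ is a total function into $\gamma$. Candidate $(\rho,\xi)$ takes this function as $g_\gamma$, when $\gamma$ is good, and the good elements of $A^\rho_\gamma$ as $C_\gamma$.

Suppose that all candidates fail. Let $\nu(\gamma)$ be the index of the family $(h^{\rho,\xi}|\gamma)_{\rho,\xi}$. It belongs to every $V^{\rho,\xi}$. Let $(\varepsilon_\alpha)_{\alpha\le\theta}$ be the first ordinals closed under $\nu$ and all the $h^{\rho,\xi}$, and let $\delta=\varepsilon_\theta+1$. Choose $\rho$ of cofinality $\theta^+$ in the club for $\delta$, so that $A=A^\rho_\delta$ contains all the $\varepsilon_\alpha$, and all the $\nu(\varepsilon_\alpha)$ with $\alpha<\theta$.

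The sets $A\cap V^{\rho,\xi}$ decrease with $\xi$, and $|A|<\lambda$. Hence $A\cap V^{\rho,\xi}=A\cap V^{\rho,\xi+1}$ for some $\xi$. For this candidate, the relations $G_\gamma$ with $\gamma\in A$ increase with $\gamma$ and are contained in $h^{\rho,\xi}$. So an element of $A$ that is a supremum of good elements of $A$ is good. For limit $\alpha$, the ordinal $\varepsilon_\alpha$ is good, since $G_{\varepsilon_\alpha}\supseteq h^{\rho,\xi}|\varepsilon_\beta$ for all $\beta<\alpha$. Thus $A$ has at least $\theta+1$ good elements in order type, and the first $\theta+1$ form a continuous sequence. By (1), this sequence shows that the candidate succeeds on $h^{\rho,\xi}$, a contradiction. ∎

Let $2\le|\Gamma|\le\kappa$, and let $T$ be the tree of sequences over $\Gamma$ of length less than $\kappa$. Then $|T|=\kappa$. A *Cantor scheme* is a family of nodes $(t_\sigma)_{\sigma\in2^{<\omega}}$ in which $t_{\sigma0}$ and $t_{\sigma1}$ are incomparable extensions of $t_\sigma$. Its *limits* are the unions along its branches. There are $2^{\aleph_0}=\kappa$ of them.

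**Proposition 5.** *Let $O$ be a nonempty finite set and $N\ge1$. There is a coloring $\chi:T\to O$ such that:*

*(G1) Every Cantor scheme has $\kappa$ limits of each color.*

*(G2) Let $t_0\in T$, let $m\le N$ and $\varphi_0,\dots,\varphi_m\in O$, and for each $t\in T$ let $W_t$ be a set of $\kappa$ proper extensions of $t$. There is a chain $(t_\alpha)_{\alpha\le\omega_m}$, with unions at limits, such that $t_{\alpha+1}\in W_{t_\alpha}$, and $\chi(t_\alpha)=\varphi_i$ whenever $\alpha$ is a limit of cofinality $\omega_i$.*

*Proof.* We reserve a few nodes for (G2), and use Bernstein's construction on the others. Apply Proposition 4 with $\theta=\omega_N$. Fix a bijection $\#:T\to\kappa$, and let $\operatorname{rk}(t)$ be the supremum of $\#u+1$ over the proper initial segments $u$ of $t$.

Suppose that $C_\gamma$ has increasing enumeration $(\gamma_\alpha)_{\alpha<\delta}$, with $\delta\le\theta$ a limit. Try to define $(t_\alpha)_{\alpha<\delta}$ by
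$$\#t_0=g_\gamma(0,0,0),\qquad \#t_{\alpha+1}=g_\gamma(1,\#t_\alpha,\gamma_\alpha),$$
with unions at limits. Suppose that this gives a strictly increasing chain whose union $b_\gamma$ has rank $\gamma$, and that $g_\gamma(2,0,0)$ codes a sequence $\varphi_0,\dots,\varphi_N$. Then *reserve* $b_\gamma$ and color it $\varphi_i$, where $\operatorname{cf}\delta=\omega_i$. At most one node of each rank is reserved.

The ranks of the limits of a Cantor scheme lie in the closure of a countable set of ordinals. So only countably many of these limits are reserved. There are $\kappa$ schemes. In a recursion of length $\kappa$, treat each pair of a scheme and a color $\kappa$ times, each time giving that color to a new unreserved limit. Color the remaining nodes arbitrarily. This gives (G1).

For (G2), we may assume $m=N$, by padding the colors and truncating the chain. Choose $h$ as follows. The value $h(0,0,0)$ is $\#t_0$, and $h(2,0,0)$ codes the colors. The value $h(1,\#t,\gamma)$ exceeds $\gamma$ and is the number of an element of $W_t$. Finally, $h(3,\gamma,0)=\#b_\gamma$ when $b_\gamma$ is reserved, and $h(4,\#t,0)=\operatorname{rk}(t)$. Take $(\gamma_\alpha)$ from Proposition 4, and define $(t_\alpha)_{\alpha\le\theta}$ by the recursion above with $h$ in place of $g_\gamma$.

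We show by induction that $\#t_\alpha<\gamma_{\alpha+1}$ for $\alpha<\theta$, and that $t_\delta=b_{\gamma_\delta}$ for limit $\delta$. The initial and successor cases follow from closure under $h$. At a limit $\delta$, the recursion attempted at $\gamma_\delta$ produces exactly $(t_\alpha)_{\alpha<\delta}$. We have $\operatorname{rk}(t_\alpha)<\gamma_{\alpha+1}$ and $\operatorname{rk}(t_{\alpha+2})>\#t_{\alpha+1}>\gamma_\alpha$, so $\operatorname{rk}(t_\delta)=\gamma_\delta$. Thus $t_\delta$ is reserved with the required color. Closure under $h(3,\cdot,0)$ gives the bound on $\#t_\delta$. ∎

### 3.3 Shuffles

A shuffle is described by finitely many triples $(L,s,R)$. Such a triple permits a point of color $s$ at which the colors of $L$ are stationary on the left and those of $R$ on the right.

**Definition 6.** Let $S$ be a finite set of *colors*, $s_0\in S$, and $K\subseteq2^S\times S\times2^S$.

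- A triple $(L,s,R)$ is *legal* if $(L',s,R')\in K$ for some $L'\subseteq L$ and $R'\subseteq R$.
- An *option* is a color or a pair of colors. A color $s$ is *allowed after* $(L,R)$ if $(L,s,R)$ is legal. A pair $(s,s')$ is allowed after $(L,R)$ if $(L,s,S)$ and $(S,s',R)$ are legal.
- A *ladder* is a sequence of pairs $(a_i,b_i)_{i<m}$, each allowed after $(A_i,B_i)$, where $A_i=\{a_j:j<i\}$ and $B_i=\{b_j:j<i\}$.

We call $(S,s_0,K)$ a *frame* if some ladder of length $n=|S|$ has $A_n=B_n=S$. Such a ladder is *full*. The family $\mathcal L$ consists of $S$ and the first components of the triples of $K$. The family $\mathcal R$ consists of $S$ and their third components.

Fix a frame and a full ladder. We build a colored ordering $X$. The *scaffold* is the ordering of the elements $\pm\alpha$ for $\alpha<\omega_n$, with $-0=0$. If $\alpha$ is a limit of cofinality $\omega_i$, then $\alpha$ has color $a_i$ and $-\alpha$ has color $b_i$. The other elements have color $s_0$. Let $\Gamma$ be the set of pairs of consecutive elements. Fix $\chi$ from Proposition 5, with $O$ the set of options and $N=n^2$.

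We attach *slots* $I_t$ to some nodes of $T$, starting with one slot at the root.

- Each slot $I_t$ is filled with a copy of the scaffold, and a new slot $I_{t\gamma}$ is inserted in each $\gamma\in\Gamma$.
- A node $t$ of limit length is *reached* if all its proper initial segments have slots. Let $L_t$ be the set of colors $s$ such that stationarily many initial segments of $t$ have an option of the form $(s,\cdot)$. Define $R_t$ with $(\cdot,s)$. The *option of $t$* is $\chi(t)$ if this is allowed after $(L_t,R_t)$, and $(a_0,b_0)$ otherwise.
- If the option of $t$ is a color, one point $x_t=y_t$ of that color is placed inside all the slots of the proper initial segments, and $t$ has no slot. If it is a pair $(s,s')$, we place there a point $x_t$ of color $s$, a slot $I_t$, and a point $y_t$ of color $s'$, in this order.

Let $X$ be the ordering of all points created, and $s(y)$ the color of $y$. We identify a slot with the open interval of the points created inside it.

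**Lemma 7.** *In (G2), let $\varphi_0,\dots,\varphi_{m-1}$ be any ladder, and let $\varphi_m$ be allowed after its sets $(A_m,B_m)$. If $\alpha$ is a limit and $t_\alpha$ is reached, its option is $\chi(t_\alpha)$.*

*Proof.* We use induction on $\alpha$. Let $\operatorname{cf}\alpha=\omega_i$. For $j<i$, the lengths of the $t_\beta$ with $\beta<\alpha$ and $\operatorname{cf}\beta=\omega_j$ are stationary in the length of $t_\alpha$. These nodes have option $\varphi_j$. So $L_{t_\alpha}\supseteq A_i$ and $R_{t_\alpha}\supseteq B_i$, and $\varphi_i$ is allowed. ∎

**Lemma 8.** *The ordering $X$ has the following properties.*

1. *It is complete and dense, and every open interval contains a slot.*
2. *There are $L(y)\in\mathcal L$ and $R(y)\in\mathcal R$ such that $(L(y),s(y),R(y))$ is legal and the following holds, together with its mirror. For each $s\in L(y)$, the points $z$ with $s(z)=s$ and $R(z)=S$ are stationary below $y$. If $I_t=(x,y)$, then $R(x)=L(y)=S$. This includes the root, with endpoints $\pm\infty$.*
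3. *Every open interval is the union of a scattered family of points and slots.*

*Proof.* No branch of length $\kappa$ has slots at all its nodes. Otherwise, apply (G2) along this branch, with the full ladder followed by $s_0$. By Lemma 7, the last node of the chain has no slot.

Suppose that $X$ has a gap. If a slot meets both sides of the gap, so does one of its children, because the scaffold is complete and its limit points are limits in $X$. If the slots of all proper initial segments of a limit node $t$ meet both sides, then $x_t$ and $y_t$ are on different sides, so $I_t$ exists and meets both. This produces a branch of length $\kappa$, a contradiction.

On its left, each point is the right endpoint of a slot, a limit point of a scaffold, or a point $x_t$. In each case slots accumulate to it. Together with the mirror statement, this proves (1).

For (2), put $L(y)=S$ if $y$ is the right endpoint of a slot, and $R(y)=S$ if it is a left endpoint. The limit points $\alpha$ of the scaffold of that slot are left endpoints of slots, and they provide the stationary sets for $L(y)=S$. Likewise, the colors of $A_i$ are stationary in the required sense below a scaffold point $\alpha$ of cofinality $\omega_i$. Those of $L_t$ are stationary below $x_t$, as witnessed by the points $x_{t'}$ for initial segments $t'$ of $t$. These sets and their mirrors give legal triples. On each side not yet assigned, shrink the set to the corresponding component of a triple of $K$ that witnesses legality.

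For (3), fix $x$. The points $y>x$ that cease to share a slot with $x$ at a given depth form a scattered family of points and slots. Greater depths lie closer to $x$. So $(x,+\infty)$ is a reverse well-ordered sum of scattered families. To obtain $(x,y)$, cut at $y$, and apply the mirror statement to the member containing $y$ if it is a slot. ∎

**Definition 9.** The *shuffle* of words $(u_s)_{s\in S}$ along a frame is $\prod_{y\in X}u_{s(y)}$, where one ordering $X$ is fixed for each frame. The *constructible words* are generated from the letters and the empty word by concatenation, ordinal products, their mirrors, and shuffles.

Each constructible word has a finite notation and cardinality at most $2^{\aleph_0}$. Those without shuffles are scattered, and their definition does not use $(\star)$.

## 4 A Calculus of Specifications

Fix automata $\mathcal A$ and $\mathcal B$. We look for a word that has a given path in $\mathcal A$ and few paths in $\mathcal B$. In this section, only Proposition 17 uses $(\star)$.

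### 4.1 Types and Specifications

Add to $\mathcal B$ an isolated state $\iota$, neither initial nor final. Let $\mathcal P$ consist of $Q_{\mathcal B}$ and the sets occurring in limit transitions of $\mathcal B$. A *record* is a tuple $(P,\mu,p,q)$ with $P\in\mathcal P$, $p,q\in P$ and $\mu\in P\cup\{*\}$. It describes a path from $p$ to $q$ that stays in $P$ and visits $\mu$, where $*$ imposes no visit. The records of a path of profile $(p,R,q)$ are
$$\operatorname{rec}(p,R,q)=\{(P,\mu,p,q):R\subseteq P\in\mathcal P,\ \mu\in R\cup\{*\}\}.$$

A *type* is a set of records. The type $\tau(w)$ collects the records of all paths of $\mathcal B$ on $w$. It determines whether $\mathcal B$ accepts $w$. A type is *proper* if it omits $(Q_{\mathcal B},*,\iota,\iota)$. Thus $\tau(w)$ is proper exactly when $w$ is nonempty.

A type $\tau$ gives relations $\tau^P_\mu$ on $P$. We identify it with the block-diagonal Boolean matrix whose blocks are
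$$\begin{pmatrix}\tau^P_*&\tau^P_\mu\\0&\tau^P_*\end{pmatrix}\qquad(P\in\mathcal P,\ \mu\in P).$$
Its dimension $d$ is at most $2|\mathcal P||Q_{\mathcal B}|^2$. The matrix product is monotone, and $\tau(uv)=\tau(u)\tau(v)$.

A *specification* is a pair of a profile of $\mathcal A$ and a type. A word *meets* it if the word has a path of that profile in $\mathcal A$, and its type is contained in the given type. *Weakening* enlarges the type. Specifications are multiplied componentwise, with $(p,R,r)(r,R',q)=(p,R\cup R',q)$. The product is undefined (zero) if the states do not match. Inside an expression on types, a specification stands for its type.

A *marked word* is a word with a chosen path of $\mathcal A$. For cuts $c\le c'$, let $\operatorname{sp}(c,c')$ consist of the profile of this path and the exact type of the factor between them. Homogeneity always refers to $\operatorname{sp}$.

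### 4.2 The Ordinal Rule

Let $e$ be a type and $\mathcal T$ a finite set of types. An *exit* of $(e,\mathcal T)$ is a pair $(P,o)$ with $o\in P\in\mathcal P$ such that:

- $(P,\mu,o,o)\in e$ for all $\mu\in P$;
- each $r\in\mathcal T$ contains a record $(P,*,p,o)$ with $P\to p$.

Let $\operatorname{Out}(e,\mathcal T)$ be the union of the sets $\operatorname{rec}(o,P\cup\{q\},q)$, over all exits $(P,o)$ and transitions $P\to q$. It decreases when $\mathcal T$ grows. Its mirror is denoted by $\operatorname{In}$.

**Lemma 10.** *Let $w=\prod_{\alpha<\delta}w_\alpha$, with $\delta$ a limit and all $w_\alpha$ nonempty. Suppose that $\tau(w_\alpha)$ contains $e$ for non-limit $\alpha$, and contains a member of $\mathcal T$ for limit $\alpha$. Then $\tau(w)$ contains $\operatorname{Out}(e,\mathcal T)$ and $e\operatorname{Out}(e,\mathcal T)$.*

*Proof.* Let $(P,o)$ be an exit. On the non-limit factors, use loops at $o$ inside $P$, visiting the states of $P$ in turn. The limit set at each limit index is then $P$. Each limit factor can be entered from $P$ and leads back to $o$ inside $P$. Finish with $P\to q$. The second inclusion follows by splitting off $w_0$. ∎

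**Lemma 11.** *Consider a path of $\mathcal B$, a cut $c$, and a nonempty set $H$ of cuts cofinal below $c$ with no greatest element. Suppose that the records of the path between any two cuts of $H$ lie in $e$. Suppose that for each $r\in\mathcal T$ there are stationarily many cuts $c'$ below $c$ such that its records from $c'$ to any later cut of $H$ lie in $r$. Then its records from some cut of $H$ to $c$ lie in $\operatorname{Out}(e,\mathcal T)$.*

*Proof.* Let $P$ be the limit set at $c$, and work in a final segment below $c$ that visits only $P$. Some state $o$ occurs cofinally on $H$. Two sufficiently distant occurrences enclose all of $P$, which gives the first condition on exits. If $\mathcal T\ne\emptyset$, the cofinality is uncountable. The cuts whose left limit set is $P$ then contain a club, which meets each of the stationary sets. This gives the second condition. Start from a cut of $H$ carrying $o$. ∎

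**Definition 12.** The *ordinal rule* has premises $e,r_1,\dots,r_n$, with $n\ge0$ and $e$ proper. Their profiles must be $(p,Z,p)$ and $(p_i,Z,p)$, with $Z\to p_i$ in $\mathcal A$. Their types must satisfy
$$ee\subseteq e,\qquad r_ie\subseteq r_i,\qquad e\operatorname{Out}(e,\{r_1,\dots,r_{i-1}\})\,r_i\subseteq e .$$
For any transition $Z\to q$ of $\mathcal A$, it concludes the specification with profile $(p,Z\cup\{q\},q)$ and type $e\operatorname{Out}(e,\{r_1,\dots,r_n\})$. The mirror rule is also available.

**Proposition 13.** *If $v,u_1,\dots,u_n$ meet the premises, then $\langle v;u_1,\dots,u_n\rangle$ meets the conclusion.*

*Proof.* The paths of $\mathcal A$ fit together, with limit set $Z$ at all limit indices. For non-limit $\alpha$, we show by induction on $\beta>\alpha$ that the type of $\prod_{\alpha\le\gamma<\beta}z_\gamma$ is contained in $e$ if $\beta$ is a successor, and in $e\operatorname{Out}(e,\{r_1,\dots,r_i\})$ if $\operatorname{cf}\beta=\omega_i$.

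The successor case follows from the first and third inclusions of the rule. For the limit case, apply Lemma 11 to the cuts at successor indices. For $j\le i$, the indices of cofinality $\omega_{j-1}$ are stationary, and the factors from them to later successor indices have types contained in $r_j\cup r_je=r_j$. Take $\alpha=0$ and $\beta=\omega_n$. ∎

**Proposition 14.** *In a marked word, let $H$ be homogeneous with value $e$, cofinal below $c$, and without a greatest element. Let $h\in H$. Then $\operatorname{sp}(h,c)$ is a weakening of a conclusion of the ordinal rule with premises $e,r_1,\dots,r_n$. Each $r_i$ is the specification of a factor inside $[h,c)$, and $r_ie=r_i$.*

*Proof.* Build a continuous increasing sequence from $c_0=h$ to $c_\delta=c$. Choose each $c_{\alpha+1}$ in $H$, with an element of $H$ strictly between $c_\alpha$ and $c_{\alpha+1}$. List the values of $\operatorname{sp}(c_\alpha,c_{\alpha+1})$ at limits $\alpha<\delta$ as $r_1,\dots,r_n$, in order of first occurrence. Then $r_ie=r_i$.

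If $r_i$ first occurs at $\alpha$, Lemma 10 shows that the type of $\operatorname{sp}(h,c_\alpha)$ contains $e\operatorname{Out}(e,\{r_1,\dots,r_{i-1}\})$. Since $\operatorname{sp}(h,c_\alpha)r_i=e$, the third inclusion holds. The idempotent $e$ has a profile $(p,Z,p)$, and $Z$ is the limit set of the marked path at every limit index. This gives the conditions on profiles. Finally, apply Lemma 10 to the whole sequence. ∎

### 4.3 The Shuffle Rule

Consider a frame whose colors are specifications. A *table* assigns a type $f(R,L)$ to each $R\in\mathcal R$ and $L\in\mathcal L$. It is meant to bound the factor strictly between points $x<y$ with $R(x)=R$ and $L(y)=L$. Put $f_0=f(S,S)$.

A type is *$P$-inner through $\mu$* if it contains a record $(P,\mu,p,q)$ with $P\to p$ and $q\to P$. It is *$P$-inner* if this holds for $\mu=*$. A pair $(s,s')$ is $P$-inner if $sf_0s'$ is. For $U,V\subseteq S$, define the following sets of types, where $R$ and $L$ range over $\mathcal R$ and $\mathcal L$:
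$$\operatorname{Blk}(U,V)=\{s:(U,s,V)\text{ legal}\}\cup\{sf(R,L)s':(U,s,R),(L,s',V)\text{ legal}\},$$
$$\operatorname{End}(V)=\{f(S,L)s':(L,s',V)\text{ legal}\}.$$

The next notion describes how to read a dense word in blocks, with limit set $P$ on both sides of every block. A *$P$-filling* consists of sets $U'\subseteq U\subseteq S$ and $V'\subseteq V\subseteq S$ such that:

- **(F1)** For each $\mu\in P$, some type of $\operatorname{Blk}(U,V)$ is $P$-inner through $\mu$.
- **(F2)** For each $s\in U$, either $s$ is $P$-inner and $V=S$, or $s\tau$ is $P$-inner for some $\tau\in\operatorname{End}(V)$. The mirror condition holds for each color of $V$.
- **(F3)** Every option allowed after $(U',V')$ is $P$-inner or is a pair in $U'\times V'$.

**Definition 15.** A table is *closed* if it satisfies the following conditions.

- **(T1)** $f(R,L)\,s\,f(R',L')\subseteq f(R,L')$ whenever $(L,s,R')$ is legal.
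- **(T2)** $f(R,S)\operatorname{Out}(s_0f_0,\{sf_0:s\in L\})\subseteq f(R,L)$ and $\operatorname{In}(f_0s_0,\{f_0s:s\in R\})\,f(S,L)\subseteq f(R,L)$.
- **(T3)** If some $P$-filling has $L\subseteq U$ and $R\subseteq V$, then $\operatorname{rec}(p,P\cup\{p,q\},q)\subseteq f(R,L)$ whenever $p\to P$ and $P\to q$.

The *shuffle rule* takes as premises the colors of a frame with a closed table. At least one color must be proper. Let the colors have profiles $(p_s,Z_s,q_s)$, and put $Z=\bigcup_sZ_s$. We require $Z\to p_s$ and $q_s\to Z$ in $\mathcal A$ for all $s$. For any $p\to Z$ and $Z\to q$, the rule concludes the specification with profile $(p,Z\cup\{p,q\},q)$ and type $f_0$.

Now consider a marked word $\prod_{y\in Y}w_y$, where $Y$ is complete, dense and without endpoints, and the nonempty factors are dense. Color $y$ by the specification $s(y)$ of $w_y$. Let $L(y)$ and $R(y)$ be the sets of colors stationary below and above $y$. The product is *uniform* if every triple $(L(y),s(y),R(y))$ that occurs does so densely. Any open interval of $Y$ contains a uniform one: take a subinterval with the fewest triples.

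**Proposition 16.** *In a uniform product, the specification of the factor strictly between any two points is a weakening of a conclusion of the shuffle rule whose premises are the colors that occur.*

*Proof.* Let $K$ be the set of triples that occur, and let $s_0$ be any color. List the colors by increasing least left cofinality of a point carrying them. Below a point of uncountable left cofinality, a club of points have smaller left cofinality. So this list and its mirror form a full ladder. The conditions on $\mathcal A$ hold because every color is dense.

Let $f(R,L)$ be the intersection of the types of the factors strictly between $x<y$, over all pairs with $R(x)\subseteq R$ and $L(y)\subseteq L$. It suffices to show that $f$ is closed. Condition (T1) follows by choosing a suitable point between $x$ and $y$. For (T2), choose a continuous sequence in $(x,y)$ converging to $y$, with color $s_0$ at non-limit indices and colors of $L(y)$ at limit indices. Then apply Lemma 10. The mirror inclusion is symmetric.

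For (T3), fix a $P$-filling. A *block* is a closed interval $[z,z']$, possibly a point, with a path of $\mathcal B$ on its word that stays in $P$, starts at a target of a transition from $P$, and ends at a source of a transition to $P$. It is *free* if $L(z)\subseteq U$ and $R(z')\subseteq V$. By (F1), every open interval contains a free block visiting any given state of $P$. By (F2), every point $z$ with color in $U$ starts blocks $[z,z']$ with $R(z')\subseteq V$, inside any given right neighborhood. The mirror statement also holds.

Call $(x,y)$ *ready* if $R(x)\subseteq V$ and $L(y)\subseteq U$. We partition a ready interval into blocks by a transfinite recursion.

*Splitting a ready interval.* Place finitely many disjoint free blocks that together visit $P$. Continue to the right until the blocks converge to $y$. At successor steps, place a free block. At limit steps, place a block starting at the supremum of the earlier ones.

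This requires the supremum to have its color in $U$. If $y$ has countable left cofinality, we converge in $\omega$ steps and there is nothing to check. Otherwise, we separate successive blocks by points of a club whose colors lie in $L(y)\subseteq U$. Do the same to the left. What remains is a family of ready intervals, whose endpoints lie strictly inside $(x,y)$ and which accumulate to $x$ and $y$. Split each of them in turn.

*Limit stages.* A nested chain of such intervals, of limit length, has an intersection $[z,z']$. We maintain the invariant that the recursion continues past a limit stage only if the endpoints have a pair of colors in $U'\times V'$. If the chain has uncountable cofinality, the endpoints from its earlier limit stages form clubs below $z$ and above $z'$. In all cases, therefore, $L(z)\subseteq U'$ and $R(z')\subseteq V'$.

So the option $s(z)$, if $z=z'$, or $(s(z),s(z'))$, if $z<z'$, is allowed after $(U',V')$. If it is $P$-inner, make $[z,z']$ a block. Otherwise (F3) puts it in $U'\times V'$. Remove two disjoint blocks starting at $z$ and ending at $z'$, and continue with the ready interval between them.

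Chains decrease strictly, so the recursion ends and every point lies in a block. On either side, a block borders a ready interval, is a limit of blocks from one splitting, or is a limit of endpoints of a chain. In each case, intervals that were split accumulate to it. Each of those contains blocks visiting all of $P$. Thus the limit set is $P$ on both sides of each block, and at $x$ and $y$. The paths fit together and give the records required by (T3). ∎

We now prove the converse, which is the central step.

**Proposition 17.** *Assume $(\star)$. If the words $u_s$ meet the premises of the shuffle rule, their shuffle meets its conclusion.*

*Proof.* All colors are dense in $X$, so the paths of $\mathcal A$ fit together. Fix a path of $\mathcal B$ on the shuffle. Call a pair $x<y$ of $X\cup\{\pm\infty\}$ *tame* if the records of the path strictly between $x$ and $y$ lie in $f(R(x),L(y))$. We must show that $(-\infty,+\infty)$ is tame.

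Put $x\approx y$ if all pairs in the closed interval between them are tame. By (T1), this is an equivalence relation with convex classes.

**The classes are closed.** Let $x$ lie in a class whose supremum is $y>x$, and suppose that $y$ is outside the class. Let $H$ consist of the cuts just before the points $z\in(x,y)$ of color $s_0$ with $L(z)=R(z)=S$. These points are dense. The records from $x$ to $H$ lie in $f(R(x),S)$, and those between cuts of $H$ lie in $s_0f_0$. For $s\in L(y)$, Lemma 8(2) gives stationarily many cuts from which the records to $H$ lie in $sf_0$. By Lemma 11 and (T2), the pair $(x,y)$ is tame. This holds for every $x$ in the class, a contradiction. Infima are symmetric.

Suppose that there are several classes. They are then densely ordered. Choose classes $C<C'$ that minimize the set $P$ of states visited strictly between them. Every two classes in $[C,C']$ enclose exactly $P$. Call the classes strictly between $C$ and $C'$ *interior*. The path has limit set $P$ on both sides of each interior class. Put
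$$U=\{s(z):z\text{ is the first point of an interior class and }R(z)=S\},$$
and let $V$ be its mirror.

Let $z$ be the first point of a class in $(C,C']$. The first points of interior classes form a club below $z$, so $L(z)\subseteq U$ by Lemma 8(2). Symmetrically, $R(z)\subseteq V$ for the last point $z$ of a class in $[C,C')$.

We show that $U,V$ extend to a $P$-filling. This will suffice: (T3) then makes every pair $(\max C_1,\min C_2)$ tame for $C\le C_1<C_2\le C'$, and (T1) gives $C=C'$, a contradiction.

**Conditions (F1) and (F2).** Each state of $P$ is visited on an interior class $[z,z']$. The records there lie in $s(z)$ if $z=z'$, and in $s(z)f(R(z),L(z'))s(z')$ otherwise. This gives (F1). For (F2), consider a class witnessing $s\in U$. If it is a point $z$, then $s$ is $P$-inner and $S=R(z)\subseteq V$. Otherwise the second alternative holds.

**Condition (F3).** Choose a maximal ladder $(a_i,b_i)_{i<m}$ of distinct pairs that are not $P$-inner. Then $m\le|S|^2$. Put $U'=A_m$ and $V'=B_m$. By maximality, (F3) holds for pairs.

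*Claim. Every option $\varphi$ allowed after $(U',V')$ is the option of a reached node $t$ such that $[x_t,y_t]$ is a union of interior classes.*

For a color $\varphi$, the claim shows that $\varphi$ is $P$-inner. For $\varphi=(a_i,b_i)$, it shows that $a_i\in U$ and $b_i\in V$, because $R(x_t)=L(y_t)=S$. So it remains only to prove the claim.

Call $t$ *active* if it has a slot that lies between $C$ and $C'$ and meets two classes. Every open interval between $C$ and $C'$ that meets two classes contains an active slot. Indeed, it meets a densely ordered family of classes, so Lemma 8(3) gives a slot meeting two of them.

For active $t,t'$, write $t\prec t'$ if $I_t$ contains $I_{t'}$ and a whole class on each side of it. Since the classes are densely ordered, every active node has two incomparable $\prec$-successors. Hence it is the root of a Cantor scheme that increases for $\prec$.

Let $t$ be the union of a $\prec$-increasing chain of limit length less than $\kappa$. Then $t$ is reached. Every point outside $[x_t,y_t]$ is separated from this interval by a whole class, so $[x_t,y_t]$ is a union of interior classes. If it is a single class and the option of $t$ is a pair, that pair is $P$-inner, because $(x_t,y_t)$ is tame. Consequently,

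$$(\dagger)\qquad\text{if the option of such a node }t\text{ is some }(a_i,b_i),\text{ then }t\text{ is active.}$$

If $m=0$, then $\varphi$ is allowed at every reached node, and (G1) proves the claim.

Let $m>0$. The pair $(a_0,b_0)$ is allowed at every reached node. By (G1) and $(\dagger)$, every active $t$ has $\kappa$ many $\prec$-successors. Let $W_t$ be their set. For other nodes, let $W_t$ contain all proper extensions. Apply (G2) from an active node, with the ladder followed by $\varphi$. By induction, Lemma 7 and $(\dagger)$ show that all $t_\alpha$ with $\alpha<\omega_m$ are active and increase for $\prec$. The node $t_{\omega_m}$ has option $\varphi$, which proves the claim. ∎

## 5 Deciding Inclusion on All Linear Orderings

Let $D_0$ be the closure under products and weakening of the specifications of marked words with at most one letter. Let $D_{k+1}$ be the same closure of $D_k$ together with the conclusions of the ordinal and shuffle rules whose premises lie in $D_k$. A closed interval of cuts of a marked word *has rank at most $k$* if $\operatorname{sp}(c,c')\in D_k$ for all $c\le c'$ in it. Sections 5.1 and 5.2 are carried out in ZFC.

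### 5.1 A Polynomial Bound on the Rank

**Lemma 18.** *If a closed interval does not have rank at most $k$, one of the following occurs inside it.*

*(A) There are cuts $c_0<c$, where $c$ has no predecessor, such that every closed subinterval of $[c_0,c)$ has rank at most $k$, and $\operatorname{sp}(c',c)\notin D_k$ for all $c'\in[c_0,c)$. Or the mirror of this occurs.*

*(B) There is a uniform product $\prod_{y\in Y}w_y$ whose factors have rank at most $k$. The first cuts of a dense set of its factors form a homogeneous set. For some $x<y$, the specification of the factor strictly between $x$ and $y$ is not in $D_k$.*

*Proof.* Identify two cuts if the interval between them has rank at most $k$. This is an equivalence relation with convex classes, and consecutive cuts are equivalent.

If a class omits its supremum $c$, then $\operatorname{sp}(c_0,c)\notin D_k$ for some $c_0$ in the class. Closure under products gives (A). Infima give the mirror.

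Otherwise the classes are closed and form a complete dense ordering. The classes containing a letter are dense, since a letter lies between any two distinct cuts. Pass to an open interval $Y$ that is uniform and has a dense homogeneous set, using Theorem 1. If the last assertion of (B) failed, closure under products would make all the classes of $Y$ equivalent. ∎

Two elements of a monoid are *$\mathcal J$-equivalent* if each is a factor of the other. We use two facts.

- In a finite monoid, $\mathcal J$-equivalent idempotents $e,e'$ with $e=e'ee'$ are equal. This is a standard consequence of Green's relations.
- Among $d\times d$ Boolean matrices, a chain of $\mathcal J$-classes containing idempotents has at most $(d^2+d+2)/2$ members (Jecker [12]).

The next lemma moves an ordinal rule from one idempotent to an equivalent one.

**Lemma 19.** *In the situation of Proposition 14, let $h\le g<g'\le h'$ with $h'\in H$. Suppose that $e'=\operatorname{sp}(g,g')$ is idempotent, that it visits the same states of $\mathcal A$ as $e$, and that their types are $\mathcal J$-equivalent. Then $\operatorname{sp}(g,c)$ is a weakening of a conclusion of the ordinal rule with first premise $e'$. The other premises are products of specifications of factors inside $[h,c)$.*

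*Proof.* Put $\sigma=e\operatorname{sp}(h,g)\,e'$ and $\sigma'=e'\operatorname{sp}(g',h')\,e$. Then $\sigma\sigma'=e$. The type of $\sigma'\sigma$ is an idempotent, is $\mathcal J$-equivalent to that of $e'$, and absorbs it on both sides. The profiles also agree, so $\sigma'\sigma=e'$.

Take $r_1,\dots,r_n$ from Proposition 14 applied at $h'$. For $\mathcal T\subseteq\{r_1,\dots,r_n\}$, we claim that
$$\operatorname{Out}(e',\mathcal T\sigma)\subseteq\sigma'\operatorname{Out}(e,\mathcal T).$$
All the types involved, other than the two values of $\operatorname{Out}$, are exact types of words. Let $(P,o')$ be an exit of $(e',\mathcal T\sigma)$. Since $e'=\sigma'\sigma$, there is a state $o$ with $(P,*,o',o)\in\sigma'$ and $(P,*,o,o')\in\sigma$. The identities $e=\sigma e'\sigma'$ and $r_i\sigma\sigma'=r_i$ show that $(P,o)$ is an exit of $(e,\mathcal T)$. Prefixing the path from $o'$ to $o$ proves the claim.

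For $\mathcal T=\{r_1,\dots,r_{i-1}\}$, we obtain
$$e'\operatorname{Out}(e',\mathcal T\sigma)\,r_i\sigma\subseteq\sigma'e\operatorname{Out}(e,\mathcal T)\,r_i\sigma\subseteq\sigma'e\sigma=e'.$$
The other conditions are immediate, so the rule applies to $e',r_1\sigma,\dots,r_n\sigma$. Its conclusion has type contained in $\sigma'\operatorname{Out}(e,\{r_1,\dots,r_n\})$. This is contained in the type of $\operatorname{sp}(g,c)=e'\operatorname{sp}(g',h')\operatorname{sp}(h',c)$, and the profiles agree. ∎

Put $M=|\mathcal P||Q_{\mathcal B}|$, which bounds the number of exits, and
$$k^*=\Bigl(|Q_{\mathcal A}|+\tfrac12(d^2+d+2)\Bigr)(4M+2)+1.$$

**Theorem 20.** *Every marked word has rank at most $k^*$.*

*Proof.* A word of larger rank would contain a long nested sequence of idempotents. We show that only few of them can lie in one $\mathcal J$-class while visiting the same states of $\mathcal A$.

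Suppose that the interval $I_{k^*}$ of all cuts does not have rank at most $k^*$. For $k=k^*,\dots,1$, apply Lemma 18 to $I_k$. We choose an infinite homogeneous set $H_k\subseteq I_k$, with value $e_k$. Between two of its cuts we choose an interval $I_{k-1}$ that does not have rank at most $k-1$.

- In case (A), take $H_k\subseteq[c_0,c)$ cofinal. Some interval between two of its cuts does not have rank at most $k-1$. Otherwise Proposition 14 would give $\operatorname{sp}(h,c)\in D_k$.
- In case (B), take the given homogeneous set. By Proposition 16, some color is outside $D_{k-1}$. Let $I_{k-1}$ be a factor of that color between $x$ and $y$. The same proposition shows that every closed interval inside the product has rank at most $k+1$.

In both cases $e_k\in D_{k+1}$. For $j<k$, the idempotent $e_j$ is a factor of $e_k$. So the indices split into at most $|Q_{\mathcal A}|+(d^2+d+2)/2$ intervals, on each of which the $\mathcal J$-class and the set of visited states of $\mathcal A$ are constant. Fix one such interval, with least index $j$, and put $e'=e_j$.

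Two valid lists $r_1,\dots,r_n$ of further premises for $e'$ can be concatenated, because $\operatorname{Out}$ is decreasing. So among the valid lists from $D_k$, one has a least set $E_k$ of exits. Let $E'_k$ be its mirror. These sets decrease with $k$. We claim that for $k\ge j+2$ in the chosen interval,
$$(E_{k+1},E'_{k+1})\ne(E_{k-1},E'_{k-1}).$$

Suppose not. Since $e'\in D_{k-1}$, every conclusion of an ordinal rule with first premise $e'$ and other premises in $D_{k+1}$ then lies in $D_k$. The same holds for the mirror rule. Take $g<g'<g''$ in $H_j\subseteq I_{k-1}$.

In case (A), Lemma 19 gives $\operatorname{sp}(g,c)\in D_k$, a contradiction. Its mirror is symmetric. In case (B), let $c^-$ be the last cut of $w_x$ and $c^+$ the first cut of $w_y$. Apply the mirror of Lemma 19 to $g<g'$, and Lemma 19 to $g'<g''$, using the cuts of $H_k$ between $c^-$ and $c^+$. Both $\operatorname{sp}(c^-,g')$ and $\operatorname{sp}(g',c^+)$ lie in $D_k$. So does their product, again a contradiction.

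Since $|E_k|+|E'_k|\le2M$, the chosen interval has at most $4M+2$ indices. This contradicts the definition of $k^*$. ∎

### 5.2 Small Instances of the Rules

In the ordinal rule, we may delete every $r_i$ that does not reduce the set of exits. So at most $M+1$ premises are needed. The shuffle rule requires more work.

**Lemma 21.** *Every conclusion of the shuffle rule is a weakening of the conclusion of an instance of polynomial size that uses only some of the original premises.*

*Proof.* We isolate polynomially many relevant sets of colors, and keep enough witnesses to preserve them.

For $P\in\mathcal P$, put $U_P^0=V_P^0=S$. Let $U_P^{i+1}$ be the set of colors satisfying the condition on $s$ in (F2) with $V=V_P^i$. Define $V_P^{i+1}$ as its mirror. These sets decrease to limits $U_P^\infty,V_P^\infty$, which satisfy (F2).

The set $U_P^{i+1}$ depends only on two things: whether $V_P^i=S$, and which states $p$ begin a record $(P,*,p,q)$ with $q\to P$ in a type of $\operatorname{End}(V_P^i)$. Both decrease with $i$. So there are at most $|Q_{\mathcal B}|+3$ distinct sets $U_P^i$ for each $P$.

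Let $\mathcal U$ consist of all the sets $U_P^i$ and all the sets
$$X_{P,o}=\{s: sf_0\text{ contains some }(P,*,p,o)\text{ with }P\to p\}.$$
For $L\subseteq S$, let $\overline L$ be the intersection of the members of $\mathcal U$ containing $L$. A chain of such closures has at most $|\mathcal U|+1$ members. Let $\widetilde R$ be the mirror closure. Call $(L,s,R)$ *almost legal* if $(\overline L,s,\widetilde R)$ is legal.

We select $S_1\subseteq S$ and a set $K_1$ of almost legal triples over $S_1$, as follows.

1. From the first components of a full ladder, keep the colors that are outside the closure of their predecessors. The kept set $B$ has $\overline B=S$. For each kept $s$, put $(L,s,S_1)$ in $K_1$, where $L$ is the set of colors kept before it. For every other $s\in S_1$, put in $(B,s,S_1)$. Do the mirror as well.
2. For each $P$, choose pairs $(a_i,b_i)_{i<m}$ for as long as possible, subject to the following. The pair $(a_i,b_i)$ is allowed after $(\overline{A_i},\widetilde{B_i})$, is not $P$-inner, and is outside $\overline{A_i}\times\widetilde{B_i}$. Keep these colors, and put $(A_i,a_i,S_1)$ and $(S_1,b_i,B_i)$ in $K_1$. If some color $s$ allowed after $(\overline{A_m},\widetilde{B_m})$ is not $P$-inner, keep one such color and put in $(A_m,s,B_m)$.
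3. Keep $s_0$, a proper color, and at most $|Q_{\mathcal A}|$ colors whose profiles cover $Z$.

Both $S_1$ and $K_1$ have polynomial size. By step 1 they form a frame, and $\overline{S_1}=\widetilde{S_1}=S$. Define its table by
$$g(R_1,L_1)=\bigcap\{f(R,L):R\in\mathcal R,\ L\in\mathcal L,\ R\subseteq\widetilde{R_1},\ L\subseteq\overline{L_1}\}.$$
Then $g(S_1,S_1)\subseteq f_0$, so it suffices to show that $g$ is closed.

Condition (T1) holds because legal triples of the new frame are almost legal. For (T2), an exit $(P,o)$ for $L_1$ has $L_1\subseteq X_{P,o}$. It is therefore an exit in the old table for every $L\subseteq\overline{L_1}$. The mirror is symmetric.

For (T3), take a $P$-filling $U,V,U',V'$ of the new frame. Each new type in $\operatorname{End}(V)$ is contained in an old type in $\operatorname{End}(\widetilde V)$. Likewise, each new type in $\operatorname{Blk}(U,V)$ is contained in an old type in $\operatorname{Blk}(\overline U,\widetilde V)$. Also, $V=S_1$ implies $\widetilde V=S$. Induction on $i$ now gives $\overline U\subseteq U_P^i$ and $\widetilde V\subseteq V_P^i$. Hence $U_P^\infty,V_P^\infty$ satisfy (F1) in the old frame.

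By (F3) and induction, all the pairs chosen for $P$ in step 2 lie in $U'\times V'$. By (F3) again, no additional color was kept for $P$ in that step. The maximality of the sequence then shows that $\overline{A_m},\widetilde{B_m}$ satisfy (F3) in the old frame. Thus $U_P^\infty,V_P^\infty,\overline{A_m},\widetilde{B_m}$ is an old $P$-filling. If $L_1\subseteq U$ and $R_1\subseteq V$, condition (T3) for $f$ applies to every term of the intersection defining $g(R_1,L_1)$. ∎

### 5.3 The Main Theorem

**Theorem 22.** *There is a polynomial-space algorithm that takes two automata $\mathcal A,\mathcal B$ on linear orderings and answers* included *or* not included*, with the following properties.*

1. *In ZFC: if it answers* included*, then $L(\mathcal A)\subseteq L(\mathcal B)$.*
2. *Under $(\star)$: if it answers* not included*, then $L(\mathcal A)\setminus L(\mathcal B)$ contains a constructible word.*

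*Proof.* The algorithm answers *not included* if $D_{k^*}$ contains a specification whose profile is accepting in $\mathcal A$ and whose type has no record $(Q_{\mathcal B},*,p,q)$ with $p$ initial and $q$ final.

A word of $L(\mathcal A)\setminus L(\mathcal B)$, marked with an accepting path, provides such a specification by Theorem 20. This proves (1). Under $(\star)$, Propositions 13 and 17 show by induction that every specification in every $D_k$ is met by a constructible word. This proves (2).

Specifications have polynomial size. To test membership in $D_k$, guess generators one at a time, keep only their product, and finally check a weakening. A generator is the specification of a word with at most one letter, or a conclusion of a rule with premises in $D_{k-1}$. In the second case, guess an instance of polynomial size, using Section 5.2, and test its premises recursively. Its side conditions can be checked in polynomial space, by enumerating the possible fillings. The recursion has depth at most $k^*$. Savitch's theorem makes the procedure deterministic. ∎

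**Corollary 23.** *Consider automata over all linear orderings.*

1. *If ZFC is consistent, the set of inclusions provable in ZFC and the set of equivalences provable in ZFC are PSPACE-complete.*
2. *An inclusion holds in every set-generic extension exactly when the algorithm answers* included.
3. *Under $(\star)$, inclusion and equivalence are PSPACE-complete, and two automata that accept the same constructible words are equivalent.*

*Proof.* The hypothesis $(\star)$ can be forced over any model of ZFC (see [11]). First add a Cohen subset of $\aleph_{\omega+2}$, which makes $2^{\aleph_{\omega+1}}=\aleph_{\omega+2}$. Then add $\aleph_{\omega+2}$ Cohen reals.

The answer of the algorithm on a given input is verifiable in ZFC and is unaffected by forcing. If it is positive, ZFC proves the inclusion. If it is negative, $\mathrm{ZFC}+(\star)$ refutes it. This gives all the assertions except hardness. Automata without limit transitions are ordinary automata on finite words, for which inclusion and equivalence are PSPACE-hard [14]. ∎

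**Corollary 24.** *Consider the monadic sentences $\forall\bar X\,\exists\bar Y\,\psi$, where $\psi$ is any first-order formula over $<,\bar X,\bar Y$. It is decidable whether ZFC proves that such a sentence holds in all linear orderings. Under $(\star)$, it is decidable whether it holds in all linear orderings.*

*Proof.* We may assume that ZFC is consistent, and check the empty ordering separately. By Stavi's theorem [16], $\psi$ is equivalent over all linear orderings to a temporal formula with Until, Since and the Stavi connectives, evaluated at any position. This formula can be found effectively, by searching for a first-order proof of the equivalence.

Cristau [9, Theorem 1] computes from such a formula an automaton that outputs its truth value at each position. Keep the transitions with output *true*, and erase the components $\bar Y$ of the letters. The sentence holds in all nonempty orderings exactly when the resulting automaton accepts all nonempty words. This equivalence is provable in ZFC, so Corollary 23 applies. ∎

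**Remark 25.** Case (B) of Lemma 18 cannot occur in a scattered word. For such words, Theorem 20 therefore holds with the shuffle rule removed, and only Proposition 13 is needed to construct a witness. So, in ZFC, two automata agree on scattered words if they agree on the constructible words without shuffles. This repairs the theorem of [3], with $\langle v;u_1,\dots,u_n\rangle$ and its mirror in place of the four powers.

## 6 Conclusion and Further Work

The inclusions between automata on arbitrary linear orderings that ZFC can prove are recognized in polynomial space, and they have the same complexity as inclusions between finite automata. A single hypothesis of cardinal arithmetic refutes all the others at once, by words with a finite notation. In particular, ZFC cannot prove that equivalence over all linear orderings is undecidable, unless it is inconsistent.

The hypothesis $(\star)$ enters only through the coloring of Proposition 5. We make no claim about the negative answers of the algorithm in models without such colorings. It would be interesting to know whether they are correct in the constructible universe, where a different construction would be needed. Another direction is to turn the rules of Section 4 into an axiomatization of the provable identities between the rational expressions of Bès and Carton [2].
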